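# On the Local Limit Theorem for Critical Branching Processes with Immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical Galton–Watson processes with immigration whose offspring variance may be infinite. We approximate their individual probabilities by those of a compound Poisson law whose Lévy measure is expressed through a scale function. For regularly varying laws this gives a necessary and sufficient condition for the local limit theorem. In terms of the offspring index $\alpha$ and the immigration rate $\gamma$, the condition always holds if $\alpha+\gamma>1$ and can fail whenever $\alpha+\gamma<1$. The approximation itself does not require regular variation, and without immigration any offspring moment of order greater than one suffices.

## 1. Introduction

Galton–Watson processes with immigration are the discrete models from which Kawazu and Watanabe [4] obtained continuous-state branching processes with immigration. Let $X_n$ be such a process, with offspring mean one, offspring generating function $f$ and immigration generating function $g$. Let $Q_n$ be the probability that one family survives $n$ generations. If the offspring variance and the immigration mean are finite, $Q_nX_n$ has a gamma limit (Seneta [10]). The counterpart for infinite variance goes back to [4] and Pakes [9]. Suppose that, as $t\downarrow0$,
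$$f(1-t)=1-t+t^{1+\alpha}\ell(t),\qquad 1-g(1-t)\sim\gamma\,t^{\alpha}\ell(t),\tag{1.1}$$
with $\alpha\in(0,1]$, $\gamma>0$ and $\ell$ slowly varying. Then $Q_nX_n$ converges to the law with Laplace transform $(1+\lambda^\alpha)^{-\gamma/\alpha}$. We denote its density by $p$.

The local limit problem asks whether $\mathbb P(X_n=k)\sim Q_n\,p(kQ_n)$. Mellein [7] proved this under slightly more than finite variance and finite immigration mean, and Sharipov and Wachtel [12] treated lower deviations. Recently Sharipov, Tarasov and Wachtel [11] reduced the assumptions to these two moments. Without immigration, the local theorem is due to Kesten, Ney and Spitzer [6] and, under finite variance alone, to Nagaev and Vakhtel [8]. For infinite variance we know only of integral results and results for fixed $k$; see Slack [13] and Vatutin, Dyakonova and Khusanbaev [15].

This article solves the problem under (1.1) for aperiodic offspring laws. We give a necessary and sufficient condition for the local limit theorem, which then extends down to arbitrarily slowly growing $k$ (Theorem 3.2). The condition is automatic for $\alpha+\gamma>1$. For $\alpha+\gamma<1$ it can fail, whatever the offspring law. A similar threshold is known for renewal sequences with infinite mean (Garsia and Lamperti [3], Caravenna and Doney [1]).

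The key idea comes from Keller-Ressel and Mijatović [5]. They observed that the logarithmic derivative of the transform of a continuous-state limit law is the quotient $F/R$ of the immigration and branching mechanisms. Since $1/R$ is the transform of a scale function $W$, the Lévy measure can be read off. Chazal, Loeffen and Patie [2] used this to study transition kernels. In our setting the idea produces a compound Poisson law with Lévy measure $\kappa(k)/k$, where
$$\kappa(k)=\mathbb E\big[W(k-\tilde Z^\eta_n)-W(k-\eta)\big].$$
Here $\eta$ is a batch of immigrants and $\tilde Z^\eta_n$ counts its descendants after time $n$ in continuous time. The quotient formula is not exact in discrete time. We show that it holds approximately, uniformly up to the boundary of the unit disc (Proposition 2.4). A local comparison follows that needs no regular variation (Theorem 3.1).

Section 4 contains counterexamples and the case without immigration, where we need only $\mathbb E\xi^q<\infty$ for some $q>1$, with $\xi$ the offspring number. We do not treat periodic offspring laws, or immigration of a different order from that in condition (B) below.

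## 2. Preliminaries

### 2.1. Critical branching processes with immigration

Let $p_N=\mathbb P(\xi=N)$ and $h_N=\mathbb P(\eta=N)$. Throughout, $\mathbb E\xi=1$, $p_1<1$, $h_0<1$ and $\gcd\{N:p_N>0\}=1$. Hence $p_0>0$, and $|f(z)|<1$ for $|z|\le1$, $z\ne1$.

Let $Z_n$ be the process without immigration started from one individual, and $f_n$ its generating function. Put $Q_n=1-f_n(0)$ and $d_n=Q_n-Q_{n+1}$.

Let $X_0=0$ and $X_n=X_n^-+\eta_n$, where $X_n^-$ counts the children of generation $n-1$ and the $\eta_n$ are independent copies of $\eta$. The generating functions of $X_n$ and $X_n^-$ are
$$G_n=\prod_{j=0}^{n-1}g\circ f_j,\qquad G_n^-=\prod_{j=1}^{n-1}g\circ f_j.$$
Define
$$R(s)=f(s)-s,\quad F(s)=1-g(s),\quad \theta(t)=\frac{tF(1-t)}{R(1-t)},\quad \phi(t)=\mathbb E[\xi\min(1,t\xi)].$$
The function $\phi$ is nondecreasing, $\phi(t)/t$ is nonincreasing, $\phi(0+)=0$ and $\phi(t)\ge\min(1,t)$. We use three conditions.

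- **(M)** $\phi(t)\le Ct^a$ for some $a\in(0,1]$. Equivalently, $\mathbb E\xi^q<\infty$ for some $q>1$.
- **(P)** $\phi(\lambda t)\le C\lambda^\beta\phi(t)$ for some $\beta\in(0,1)$ and all $\lambda\in(0,1]$, $t\in(0,2]$.
- **(B)** $0<\gamma_0\le\theta(t)\le\gamma_1<\infty$ for $t\in(0,1]$.

Clearly (P) implies (M). Below, $C,c,b$ are positive constants that may change from line to line, and $t_*>0$ is a sufficiently small constant.

### 2.2. The scale function and the continuous-time process

Define the scale function by $\sum_{k\ge1}W(k)s^{k-1}=1/R(s)$, with $W(k)=0$ for $k\le0$. The results of this section are proved in the appendix.

**Lemma 2.1.** *Let $|z|\le1$ and $t=|1-z|$. Then*
$$|1-f'(z)|\le2\phi(t),\qquad c\,t\phi(t)\le|R(z)|\le2t\phi(t).$$
*Moreover $W$ is nondecreasing and $W(k)\asymp1/\phi(1/k)$ for $k\ge1$.*

In particular $d_n=R(1-Q_n)\asymp Q_n\phi(Q_n)$. Condition (B) is equivalent to $\mathbb E\min(1,t\eta)\asymp\phi(t)$, and it gives $|F(z)|\le C\phi(|1-z|)$. By Potter's bounds, (1.1) implies (P) and (B), with $\theta(0+)=\gamma$.

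Let $\tilde Z_\tau$ be the continuous-time process in which each individual is replaced at rate one by $\xi$ children. Write $\tilde f_\tau$ for its generating function and $\tilde Q_\tau=1-\tilde f_\tau(0)$. Let $\tilde X_\tau$ start from $0$ and receive, in addition, batches distributed as $\eta$ at rate one. The Kolmogorov equations $\partial_\tau\tilde f_\tau=R(\tilde f_\tau)=R\,\tilde f_\tau'$ show that its generating function satisfies
$$\log\tilde G_\tau(s)=-\int_0^\tau F(\tilde f_v(s))\,dv=-\int_s^{\tilde f_\tau(s)}\frac FR,\qquad \frac{\tilde G_\tau'}{\tilde G_\tau}=\frac{F-F\circ\tilde f_\tau}{R}.\tag{2.1}$$
So $\tilde X_\tau$ is compound Poisson with Lévy measure $k^{-1}\mathbb E[W(k-\tilde Z^\eta_\tau)-W(k-\eta)]$. Letting $\tau\to\infty$ gives the lattice form of the formula in [5].

**Lemma 2.2.** *For $s\in[0,1)$ we have $1\le\int_s^{f(s)}dx/R(x)\le1+C\phi(1-s)$. Under (M), $\tilde Q_n\sim Q_n$, and for large $n$ and all $A>0$,*
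$$\tilde Q_{n+A}\le Q_n^2/(A\,d_n).\tag{2.2}$$

### 2.3. Results on orbits in the unit disc

For $|z|<1$ put
$$z_j=f_j(z),\qquad t_j=|1-z_j|,\qquad \phi_j=\phi(t_j),\qquad \delta_j=(1-|z_j|)/t_j\in(0,1].$$
Since $t_j\le2Q_j$, we can fix $J\ge1$, independent of $z$, with $t_j\le t_*$ for $j\ge J$. For $j\le J$ we have $t_j\asymp t_0$. This follows from $|z_{j+1}-z_j|\le2t_j\phi_j$ if $t_0\le t_*$, and from $|z_1|\le1-c$ otherwise.

**Lemma 2.3.** *The sequence $t_j$ is nonincreasing, and:*

(a) $\displaystyle\delta_{j+1}-\delta_j\ge\frac{p_0}{t_j}\sum_Np_N\big(|z_j|^N-\operatorname{Re}z_j^N\big)\ge0$;

(b) $\sum_{j\ge0}\phi_jt_j^b\le C_b\,t_0^b$ *for every $b\in(0,1]$;*

(c) *under (P),* $\sum_{j\ge1}\phi_j^2\delta_j^{\beta-1}\le C\phi_0$.

**Proposition 2.4.** *Assume (M) and $\mathbb E\min(1,t\eta)\le C\phi(t)$. For $|z|<1$ with $t_0\le t_*$, and all $n$,*
$$\Big|\sum_{j<n}\log g(z_j)+\int_z^{z_n}\frac FR\Big|\le Ct_0^b.$$

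**Corollary 2.5.** *Under (M), $f_n'(z)=\dfrac{R(z_n)}{R(z)}\big(1+O(t_0^b)\big)$, uniformly in $|z|<1$ and $n$.*

## 3. The Local Limit Theorem

Put
$$U(x)=\exp\int_{1/x}^1\theta(t)\frac{dt}t\quad(x\ge1),\qquad c_n=\frac1{U(1/Q_n)},\qquad \rho(k)=\frac{U(k)}k,$$
with $U(x)=1$ for $x<1$ and $\rho(0)=1$.

**Theorem 3.1.** *Assume (P) and (B), and fix $K>0$. As $k\to\infty$, uniformly in $n\ge W(k)/K$, we have $\mathbb P(X_n\le k)/k\asymp c_n\rho(k)$ and*
$$\mathbb P(X_n^-=k)=\mathbb P(\tilde X_n=k)+o(c_n\rho(k)),\tag{3.1}$$
$$\mathbb P(X_n=k)=\mathbb P(\tilde X_n=k)+\sum_{i\le k/2}\mathbb P(X_n^-=i)\,h_{k-i}+o(c_n\rho(k)).\tag{3.2}$$

*Remark.* Since $1-G_n(1-t)\le nF(1-t)$, we have $\mathbb P(X_n\ge k)\le Cn/W(k)$. So the theorem covers the bulk of the distribution as well as the lower deviations. It applies, for example, when $\mathbb P(\xi>x)\asymp x^{-1-\alpha}$ and $\mathbb P(\eta>x)\asymp x^{-\alpha}$ with $\alpha<1$, where $Q_nX_n$ need not converge.

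Before giving the proof we state the consequence under (1.1). Let
$$H(x)=\sum_{j\ge0}\binom{-\gamma/\alpha}{j}\frac{x^{\alpha j}}{\Gamma(\gamma+\alpha j)}.$$
Termwise Laplace transformation shows that $p(x)=x^{\gamma-1}H(x)$. This is the density of $Y^{1/\alpha}S$, where $Y$ is gamma with shape $\gamma/\alpha$ and $S$ is an independent positive $\alpha$-stable variable ($S=1$ if $\alpha=1$). Hence $H$ is continuous and strictly positive on $[0,\infty)$.

**Theorem 3.2.** *Assume (1.1). For every $K$, as $k\to\infty$ and uniformly in $n$ with $kQ_n\le K$,*
$$\mathbb P(X_n^-=k)\sim c_n\,\rho(k)\,H(kQ_n).\tag{3.3}$$
*Moreover the following statements are equivalent:*

(a) *for every $K$, (3.3) holds with $X_n$ in place of $X_n^-$;*

(b) *there is $x>0$ such that $\mathbb P(X_n=k)\sim Q_n\,p(x)$ whenever $n\to\infty$ and $kQ_n\to x$;*

(c) $\sum_{0\le i\le k/2}\rho(i)\,h_{k-i}=o(\rho(k))$ *as $k\to\infty$.*

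*They hold if $\alpha+\gamma>1$, and also if $kh_k\to0$.*

*Remark.* If $\operatorname{Var}\xi=\sigma^2$ and $\mathbb E\eta$ are finite, then $\alpha=1$, $\gamma=2\mathbb E\eta/\sigma^2$ and $H(x)=e^{-x}/\Gamma(\gamma)$. This is the setting of [7, 11].

*Proof of Theorem 3.1.* It suffices to argue along an arbitrary sequence $n=n(k)\ge W(k)/K$. Then $n\to\infty$. By (B),
$$\lambda^{\gamma_0}\le U(\lambda x)/U(x)\le\lambda^{\gamma_1}\qquad(\lambda,x\ge1).\tag{3.4}$$

*Step 1: upper bounds.* Join two points $\zeta,\zeta'$ of the open disc by two arcs centred at $1$ and a real segment. Since $|F/R|\le C/|1-\cdot|$, the arcs contribute $O(1)$ to $\int F/R$. Therefore
$$\Big|\exp\Big(-\int_\zeta^{\zeta'}\frac FR\Big)\Big|\asymp\frac{U(1/|1-\zeta|)}{U(1/|1-\zeta'|)}.\tag{3.5}$$
Write $t=|1-z|$. Apply Proposition 2.4 at $z_J$, and use $t_n\le2Q_n$ and $|1-\tilde f_n(z)|\le2\tilde Q_n\le CQ_n$. For every $n>J$ this gives
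$$\prod_{J\le j<n}|g(z_j)|+|\tilde G_n(z)|\le Cc_nU(1/t).\tag{3.6}$$

By convexity $g'(1-u)\le F(1-u)/u$. Hence Corollary 2.5 and (P) give
$$|(g\circ f_j)'(z)|\le C\,\frac{\phi(\delta_jt_j)}{\delta_jt_j}\cdot\frac{t_j\phi_j}{t\phi_0}\le C\,\frac{\phi_j^2\delta_j^{\beta-1}}{t\phi_0}.$$
By Lemma 2.3(c), the sum of these terms over $j\ge1$ is at most $C/t$. The term $j=0$ is not covered, which is why we work with $X_n^-$.

We have $|g(z_j)|\ge1/2$ for $j\ge J$. Also $|\tilde G_n'/\tilde G_n|\le C/t$ by (2.1), because $|1-\tilde f_n(z)|\le t$. The product rule and (3.6) now yield
$$|(G_n^-)'(z)|+|\tilde G_n'(z)|\le Cc_nU(1/t)/t.\tag{3.7}$$

*Step 2: lower bounds.* By Lemma 2.2 and (P), for every $i$,
$$i\le\int_{Q_i}^1\frac{du}{R(1-u)}\le\frac C{\phi(Q_i)}.\tag{3.8}$$
Let $j$ be least with $Q_j\le1-e^{-1/k}$. Then $Q_j\asymp1/k$, so (3.8) gives $j\le CW(k)\le CKn\le CK/\phi(Q_n)$. For $s\in[0,e^{-1/k}]$ it follows that
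$$1-f_n(s)\ge Q_{n+j}\ge Q_n(1-2\phi(Q_n))^j\ge cQ_n.$$
By Proposition 2.4 and (3.4)–(3.5), $G_n(e^{-\lambda/k})\ge c\lambda^{-\gamma_1}c_nU(k)$ for $1\le\lambda\le k$. On the other hand,
$$G_n(e^{-\lambda/k})\le\mathbb P(X_n\le k)+e^{1-\lambda}G_n(e^{-1/k}),\qquad \mathbb P(X_n\le k)\le e\,G_n(e^{-1/k}).$$
Taking $\lambda$ large and fixed and using (3.6), we obtain $\mathbb P(X_n\le k)\asymp c_nU(k)$.

*Step 3: comparison on the real axis.* Let $s=1-t$ with $0<t\le t_*$. Then $f_n(s)=\tilde f_\tau(s)$ for $\tau=\int_s^{f_n(s)}dx/R(x)$, and $n\le\tau\le n+Cn\phi(t)$ by Lemma 2.2. Proposition 2.4 says that $\log G_n(s)=\log\tilde G_\tau(s)+O(t^b)$. By (2.1) and (3.8),
$$0\le\log\tilde G_n(s)-\log\tilde G_\tau(s)\le(\tau-n)F(\tilde f_n(s))\le Cn\phi(t)\phi(Q_n)\le C\phi(t).$$
Thus $G_n^-(s)/\tilde G_n(s)\to1$ as $s\uparrow1$, uniformly in $n$.

*Step 4: inversion.* Put $\Phi_k(\lambda)=G_n^-(e^{-\lambda/k})/(c_nU(k))$, and define $\tilde\Phi_k$ in the same way from $\tilde G_n$. By (3.6), both are uniformly bounded on $\operatorname{Re}\lambda>1/2$. Their difference tends to $0$ for real $\lambda$ by Step 3. By Vitali's theorem it tends to $0$ locally uniformly, together with its derivative.

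On the segment $\lambda=1+iy$, $|y|\le\pi k$, we have $k|1-e^{-\lambda/k}|\asymp1+|y|$. So (3.4) and (3.7) give
$$|\Phi_k'(\lambda)|+|\tilde\Phi_k'(\lambda)|\le C(1+|y|)^{-1-\gamma_0}.\tag{3.9}$$
For $0\le l<k$, Fourier inversion reads
$$\frac{(k-l)\,\mathbb P(X_n^-=k-l)}{c_nU(k)}=-\frac1{2\pi}\int_{-\pi k}^{\pi k}\Phi_k'(1+iy)\,e^{(1+iy)(1-l/k)}\,dy,\tag{3.10}$$
and likewise for $\tilde X_n$. By dominated convergence, for each fixed $l$,
$$\mathbb P(X_n^-=k-l)=\mathbb P(\tilde X_n=k)+o(c_n\rho(k)).$$
The case $l=0$ is (3.1).

The bound (3.9) did not use the restriction on $n$. So (3.10), together with (3.6) for $i=0$, also gives
$$\mathbb P(X_n^-=i)\le Cc_n\rho(i)\qquad(i\ge0,\ n>J).\tag{3.11}$$
A second use of dominated convergence now shows that
$$\sum_{l<k/2}h_l\,\mathbb P(X_n^-=k-l)=\mathbb P(\tilde X_n=k)+o(c_n\rho(k)),$$
which is (3.2). ∎

*Proof of Theorem 3.2.* Slack [13] proved under (1.1) that $d_n/Q_n\sim1/(\alpha n)$, and that for $y>0$
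$$\big(1-f_n(e^{-yQ_n})\big)/Q_n\to(1+y^{-\alpha})^{-1/\alpha}.$$
By monotonicity this convergence is uniform on $[y_0,\infty]$ for each $y_0>0$. The first relation shows that $kQ_n\le K$ implies $W(k)\le Cn$, so Theorem 3.1 applies.

We may assume $kQ_n\to x\in[0,K]$. The function $U$ varies regularly with index $\gamma$. For real $\lambda>1/2$, Proposition 2.4 gives
$$G_n^-(e^{-\lambda/k})\sim\frac{U(k/\lambda)}{U\big(1/(1-f_n(e^{-\lambda/k}))\big)}\sim c_nU(k)\,(\lambda^\alpha+x^\alpha)^{-\gamma/\alpha}.$$
So $\Phi_k\to\Phi$ locally uniformly, where
$$\Phi(\lambda)=(\lambda^\alpha+x^\alpha)^{-\gamma/\alpha}=\int_0^\infty e^{-\lambda v}v^{\gamma-1}H(xv)\,dv.$$
By (3.9), the right side of (3.10) with $l=0$ converges to the inverse Laplace transform of $-\Phi'$ at $v=1$, which is $H(x)$. This proves (3.3).

Combining (3.1)–(3.3), we obtain
$$\mathbb P(X_n=k)=c_n\rho(k)\big(H(kQ_n)+o(1)\big)+\sum_{i\le k/2}\mathbb P(X_n^-=i)\,h_{k-i}.\tag{3.12}$$
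With (3.11), this shows that (c) implies (a). If $kQ_n\to x>0$, then $c_n\rho(k)\sim Q_nx^{\gamma-1}$, so (a) implies (b).

Assume (b). Since $Q_{n+1}\sim Q_n$, we can choose $n=n(k)$ with $kQ_n\to x$. By (3.3) there is $i_0$ such that
$$\mathbb P(X_n^-=i)\ge c\,c_n\rho(i)\qquad(i_0\le i\le k)\tag{3.13}$$
for large $k$. Hence (3.12) forces $\sum_{i_0\le i\le k/2}\rho(i)h_{k-i}=o(\rho(k))$. The term $i=i_0$ shows that $h_k=o(\rho(k))$. So the terms with $i<i_0$ are negligible too, and (c) follows.

Finally, the sum in (c) is at most
$$\max_{i\le k}\rho(i)\,\mathbb P(\eta\ge k/2)\le k^{\max(\gamma-1,0)-\alpha+o(1)},$$
while $\rho(k)=k^{\gamma-1+o(1)}$. So (c) holds if $\alpha+\gamma>1$. It also holds if $kh_k\to0$, because $\sum_{i\le k}\rho(i)\le Ck\rho(k)$. ∎

## 4. Further Properties of the Local Probabilities

We first show that the threshold $\alpha+\gamma=1$ is sharp, and that (P) cannot be weakened to (M).

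**Example 4.1** (failure for $\alpha+\gamma<1$). Let $f$ be any offspring law as in (1.1), and let $\alpha<\nu<1-\gamma$. The generating function
$$g_0(s)=1-\gamma+\gamma\,\frac{1-f(s)}{1-s}$$
has $\theta\equiv\gamma$. For each $j\ge1$ move mass $\varepsilon2^{-j\nu}$ from $0$ to $2^j$, with $\varepsilon>0$ small. This changes $F(1-t)$ by $O(t^\nu)$. So (1.1) holds and $\rho(k)\asymp k^{\gamma-1}$. However, $h_{2^j}/\rho(2^j)\to\infty$. By (3.13), $\mathbb P(X_n=k)/Q_n\to\infty$ along $k=2^j+i_0$ with $kQ_n\to1$.

**Example 4.2** (a moment of order below $3/2$ does not suffice). Fix $a<1/2$ and a rapidly increasing sequence with $\log N_{i-1}=o(\log N_i)$. Put $\varepsilon_i=N_i^{-a}$, $p_{N_i}=\varepsilon_i/N_i$ and $p_1=1-\sum_i\varepsilon_i>0$, with the remaining mass at $0$. Take $g=f'$. Then (B) holds, and $\mathbb E\xi^q<\infty$ for $q<1+a$.

Let $n=\lfloor1/\varepsilon_i\rfloor$. With probability at least $c\varepsilon_i$, the following three events all occur:

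- $\eta_{n-1}=N_i-1$;
- none of these newcomers has more than $N_{i-1}$ children;
- all earlier batches have size at most $N_{i-1}$.

Given these events, the earlier batches have at most $nN_{i-1}$ descendants on average. The number of children of the newcomers has mean $\sim N_i$ and variance at most $N_iN_{i-1}^2$. By the inequalities of Markov and Chebyshev, $X_n^-$ lies with probability at least $c\varepsilon_i$ in a fixed interval of length $N_i^{1/2+o(1)}$. Hence some $k\sim N_i$ has
$$k\,\mathbb P(X_n^-=k)\ge N_i^{1/2-a-o(1)}.$$
Here $W(k)\le Cn$. But $|\tilde G_n'(z)|\le C/|1-z|$ gives $k\,\mathbb P(\tilde X_n=k)\le C\log k$. So $\mathbb P(X_n^-=k)-\mathbb P(\tilde X_n=k)$ is not even $O(1/k)$.

Without immigration this obstruction disappears, and no regularity of the offspring law is needed.

**Theorem 4.3.** *Assume only (M). As $\min(n,k)\to\infty$,*
$$\mathbb P(Z_n=k)=\mathbb P(\tilde Z_n=k)+o\big(d_nW(k)/k\big).$$
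*The total variation distance between the laws of $Z_n$ and $\tilde Z_n$, each conditioned to be positive, tends to $0$. Moreover $\mathbb P(Z_n=k)\sim d_nW(k)/k$ whenever $k\to\infty$ and $\mathbb P(Z_n<k\mid Z_n>0)\to0$.*

*Proof.* Write $[s^j]$ for the coefficient of $s^j$. We have $|R(z_n)|\le Cd_n$. By Corollary 2.5 and Cauchy's formula on $|z|=e^{-1/k}$,
$$\Big|k\,\mathbb P(Z_n=k)-[s^{k-1}]\frac{R\circ f_n}R\Big|\le Cd_n\int_{1/k}^2\frac{t^{b-1}}{\phi(t)}\,dt\le Cd_nW(k)k^{-b}.\tag{4.1}$$
For the last step, split the integral at $k^{-a/2}$, use $\phi(t)\ge ct$ and $W(k)\ge ck^a$, and decrease $b$. For $\tilde Z_n$ and $\tilde f_n$ the left side of (4.1) is zero.

Let $g_1,g_2$ be sub-probability generating functions with $g_i(0)\ge1-Q$. Then
$$R\circ g_1-R\circ g_2=(g_1-g_2)\int_0^1\big[f'(vg_1+(1-v)g_2)-1\big]\,dv.$$
The coefficients of the integral have absolute sum at most $2(1-f'(1-Q))\le4\phi(Q)$. Since $W$ is nondecreasing, summation by parts gives
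$$\Big|[s^{k-1}]\frac{R\circ g_1-R\circ g_2}R\Big|\le4\phi(Q)W(k)\max_{j<k}\Big|\sum_{i\le j}[s^i](g_1-g_2)\Big|.\tag{4.2}$$
Take $g_1=f_n$ and $g_2\equiv f_n(0)$, so that $R\circ g_2\equiv d_n$. Together with (4.1), this proves the last assertion.

Next take $g_2=\tilde f_n$, and put
$$D_k=Q_n^{-1}\max_{0\le j<k}\big|\mathbb P(Z_n>j)-\mathbb P(\tilde Z_n>j)\big|,\qquad \omega_k=\frac{d_nW(k)}{Q_nk}.$$
By (4.1), (4.2) and Lemma 2.2,
$$|\mathbb P(Z_n=k)-\mathbb P(\tilde Z_n=k)|\le CQ_n\omega_k(D_k+k^{-b}).\tag{4.3}$$
Hence $D_{k+1}\le D_k+C\omega_k(D_k+k^{-b})$. As $n\to\infty$, we have $D_1\to0$ and $\max_k\omega_k\le Cd_n/Q_n\to0$.

Fix $K$, and let $k_n$ be least with $\sum_{j<k_n}\omega_j\ge K$. Then $\sum_{j<k_n}\omega_jj^{-b}\to0$, and Gronwall's inequality gives $D_{k_n}\to0$.

To control the tails, take $s=1-1/k_n$. Then $1-\tilde f_n(s)=\tilde Q_{n+A}$, where
$$A=\int_0^s\frac{dx}{R(x)}=\sum_{j\ge1}\frac{W(j)s^j}j\ge\frac{KQ_n}{e\,d_n}.$$
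By (2.2), $\mathbb P(\tilde Z_n\ge k_n)\le CQ_n/K$. Therefore $\mathbb P(Z_n\ge k_n)\le Q_n(C/K+o(1))$. As $K$ is arbitrary, $\sup_kD_k\to0$, and (4.3) proves the first assertion. Summing (4.3) over $k<k_n$ and adding the two tails proves the second. ∎

## Appendix A. Additional Proofs for Section 2

Put
$$q(z)=\frac{1-f(z)}{1-z}=\sum_{j\ge0}\mathbb P(\xi>j)z^j,\qquad \mu(t)=\mathbb E[\xi;\xi>1/t],\qquad V(t)=\mathbb E[\xi^2;\xi\le1/t].$$
Then $q$ is a probability generating function, $R(z)=(1-z)(1-q(z))$, and $\phi=\mu+tV$.

*Proof of Lemma 2.1.* The bound on $f'$ follows from $|1-z^N|\le\min(2,Nt)$. Integrating it gives the upper bound on $R$.

Since $\mathbb P(\xi>1)>0$, the function $1-q$ vanishes only at $1$. So for the lower bound we may assume $t\le1/2$. Write $1-q(z)=\sum_Np_NA_N$ with $A_N=\sum_{j<N}(1-z^j)$. Then $\operatorname{Re}A_N\ge0$ and $|A_N|\le2N$.

If $Nt\le1$, then $|A_N-\binom N2(1-z)|\le\binom N3t^2\le\frac13\binom N2t$.

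If $Nt>1$, then $\operatorname{Re}A_N\ge N-2/t$, and also
$$\operatorname{Re}A_N\ge\tfrac12\sum_{j\le1/t}|1-z^j|^2\ge c/t,$$
because $|1-z^j|\ge jt/2$ for $j\le1/t$. Together these give $\operatorname{Re}A_N\ge cN$. Hence
$$\operatorname{Re}(1-q(z))\ge c\mu(t),\qquad |1-q(z)|\ge\tfrac23t\sum_{N\le1/t}\tbinom N2p_N-2\mu(t).\tag{A.1}$$
A suitable convex combination yields $|1-q(z)|\ge c\phi(t)$.

Finally, $W(k)$ is the expected number of steps that a random walk with step generating function $q$ needs to reach $[k,\infty)$. Its step truncated at $k$ has mean at most $k\phi(1/k)$, so Wald's identity gives $W(k)\ge1/\phi(1/k)$. The upper bound follows from $W(k)s^{k-1}/(1-s)\le1/R(s)$ at $s=1-1/k$. ∎

*Proof of Lemma 2.2.* The function $R$ decreases on $[0,1]$, and $R(f(s))\ge R(s)(1-2\phi(1-s))$. This gives the first claim. Consequently $Q_n=\tilde Q_{\tau_n}$ with
$$0\le\tau_n-n\le C\sum_{j<n}\phi(Q_j)\le C\log(1/Q_n).$$
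By (M), $(\tau_n-n)d_n/Q_n\to0$.

The derivative of $1/\tilde Q_\tau$ is $R(1-u)/u^2$ at $u=\tilde Q_\tau$. This equals $\sum_j\mathbb P(\xi>j)(1-(1-u)^j)/u$, which is nonincreasing in $u$. So $1/\tilde Q_\tau$ is convex, and its tangent at $\tau_n$ gives
$$Q_n/\tilde Q_\tau\ge1+(\tau-\tau_n)d_n/Q_n.$$
Take $\tau=n$ and $\tau=n+A$, and note that $\tilde Q_n\ge Q_n$. ∎

*Proof of Lemma 2.3.* We have $t_{j+1}=t_j|q(z_j)|\le t_jq(|z_j|)\le t_j$ and $1-f(|z_j|)=(1-|z_j|)q(|z_j|)$. Hence
$$\delta_{j+1}\ge\delta_j+\big(f(|z_j|)-|f(z_j)|\big)/t_j.$$
Expand $f(|z_j|)^2-|f(z_j)|^2$ as a double series with nonnegative terms, and keep the terms containing $p_0$. This gives (a).

Let $t_j\le t_*$. If $\delta_j\le1/2$, then $t_j/2\le|\arg z_j|\le\pi t_j/2$, so
$$|z_j|^N-\operatorname{Re}z_j^N\ge cN^2t_j^2\qquad(N\le1/t_j).\tag{A.2}$$
Thus $\delta_{j+1}-\delta_j\ge ct_jV(t_j)$. By (A.1) we also have
$$1-|q(z_j)|\ge\operatorname{Re}(1-q(z_j))-\tfrac12|1-q(z_j)|^2\ge c\mu(t_j)-2\phi_j^2.$$
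If instead $\delta_j>1/2$, then $1-|q(z_j)|\ge1-q(|z_j|)\ge c\phi_j$. In both cases
$$\phi_j\le C\big[(\delta_{j+1}-\delta_j)+(1-t_{j+1}/t_j)\big].$$
Multiply by $t_j^b$ and sum. At most $J$ indices have $t_j>t_*$, so (b) follows.

For (c), use (P) to fix $\lambda<1$ with $\phi(t/\lambda)\ge2\phi(t)$ for small $t$. Then
$$\phi(t)\le\phi(t/\lambda)-\phi(t)\le tV(t)/\lambda.$$
Suppose $t_0\le t_*$. If $j\ge1$ and $\delta_j\le1/2$, it follows that $\delta_{j+1}-\delta_j\ge c\phi_j$ and $\delta_j\ge c\phi_{j-1}\ge c\phi_j$. Hence $\phi_j\delta_j^{\beta-1}\le C(\delta_{j+1}^\beta-\delta_j^\beta)$, and these terms contribute at most $C\phi_0$.

The terms with $\delta_j>1/2$ are bounded using $\phi_j\le C\phi_0(t_j/t_0)^\beta$ and (b). If $t_0>t_*$, then $\delta_1\ge c$, and this last argument covers all terms. ∎

*Proof of Proposition 2.4.* Put $z_{j,v}=z_j+vR(z_j)$ for $v\in[0,1]$. By Lemma 2.1, $R(z_{j,v})=R(z_j)(1+O(\phi_j))$. Hence
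$$\log g(z_j)+\int_{z_j}^{z_{j+1}}\frac FR=-e_j+O(\phi_j^2),\qquad e_j=\int_0^1\big[g(z_{j,v})-g(z_j)\big]\,dv.$$
By (M) and Lemma 2.3(b), $\sum_j\phi_j^2\le Ct_0^a$. It remains to bound the partial sums of the $e_j$. Note that $|e_j|\le C\phi_j$.

Under (P), which is all that Section 3 uses, we have
$$|e_j|\le|R(z_j)|\,g'(1-\delta_jt_j/2)\le C\phi_j^2\delta_j^{\beta-1}.$$
So Lemma 2.3(c) finishes the proof in this case.

Under (M) alone we must exploit cancellation. Write $t=t_0$ and $\varepsilon=\phi(t)$, and put
$$S=\lfloor\varepsilon^{-2/3}\rfloor,\qquad M=\lfloor\varepsilon^{-0.96}\rfloor,\qquad L=\lfloor\varepsilon^{-0.98}\rfloor.$$
For $j\le L$ we have $t/2\le t_j\le t$. We claim that
$$\Big|\sum_{j<L}e_j\Big|\le CL\varepsilon^{1+b}.\tag{A.3}$$
Granting this, cut the orbit into consecutive blocks, each with its own $\varepsilon$ and $L$. The complete blocks contribute at most $C\sum_j\phi_jt_j^{ab}\le Ct_0^{ab}$. The last, incomplete block contributes at most $C\phi_0^{0.02}$. The proposition follows.

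To prove (A.3), put $\mu=\mu(t)$ and $\sigma=\mathbb E\min(1,t^2\xi^2)$. Then $ct^2\le\sigma\le t\varepsilon$ and $\varepsilon\le\mu+\sigma/t$. We write $g(z)=\sum_Nh_Nz^N$ and divide the exponents $N$ into three classes.

*Slow exponents: $Nt<\varepsilon^{-5/6}$.* Here $|z_{j,v}^N-z_j^N|\le2Nt\varepsilon\le2\varepsilon^{1/6}\min(1,Nt)$. These exponents contribute at most $CL\varepsilon^{7/6}$. The remaining exponents have total weight $\sum h_N\le C\varepsilon$.

*Oscillating exponents: $Nt\ge\varepsilon^{-5/6}$ and $N\sigma\le\varepsilon^{0.7}$.* We show that
$$\Big|\sum_{j<L'}z_{j,v}^N\Big|\le C(L'\varepsilon^b+S)\qquad(L'\le L,\ v\in[0,1]).\tag{A.4}$$
The existence of such an $N$ forces $\sigma/t=o(\varepsilon)$, so $\varepsilon/2\le\mu\le\varepsilon$. By (M), $Nt\le C/t\le\varepsilon^{-B}$ with $B=1+1/a$.

For $|\zeta|\le1$ with $|1-\zeta|\le t$, we have $|R(\zeta)-\mu(1-\zeta)|\le2\sigma$ and $\log\zeta=\zeta-1+O(\sigma)$. Iterating, for $j<S$ and $i+j<L$,
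$$z_{i+j,v}^N=\exp\big(-w(1-\mu)^j\big)+O(NS\sigma),\qquad w=N(1-v\mu)(1-z_i).$$
Here $NS\sigma\le\varepsilon^{1/30}$, $\operatorname{Re}w\ge0$ and $\varepsilon^{-5/6}/4\le|w|\le\varepsilon^{-B}$.

If $\operatorname{Re}w\ge|w|/2$, the main terms are exponentially small. Otherwise $T=\operatorname{Im}w$ satisfies $|T|\ge|w|/2$. Partial summation removes the monotone moduli and leaves sums of $e^{-iT(1-\mu)^j}$ over at most $S$ consecutive indices.

We apply van der Corput's test [14, Theorems 5.9 and 5.13]. It states that if $m\ge2$, $D=2^{m-1}$ and $|\chi^{(m)}|\asymp\Lambda$ on an interval of length at most $S$, then
$$\sum_je^{i\chi(j)}=O\big(S\Lambda^{1/(2D-2)}+S^{1-2/D}\Lambda^{-1/(2D-2)}\big).$$
For $\chi(x)=-T(1-\mu)^x$ we may take $\Lambda=|T|\varepsilon^m$. Choose the least $m\ge2$ with $\Lambda\le\varepsilon^{1/6}$. Then $m\le B+2$ and $\Lambda\ge\varepsilon^{7/6}/8$, so the bound is $O(S\varepsilon^{1/(12D)})$. Adding up runs of length $S$ proves (A.4).

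*Damped exponents: $Nt\ge\varepsilon^{-5/6}$ and $N\sigma>\varepsilon^{0.7}$.* We show below that
$$\delta_M\ge\varepsilon^{-3/4}\sigma/t.\tag{A.5}$$
Since $\delta_j$ is nondecreasing, this gives $|z_{j,v}|^N\le\exp(-\varepsilon^{-0.05}/2)$ for $M\le j<L$. The damped exponents then contribute at most $C\varepsilon M$, and (A.3) follows from the three estimates.

Suppose that (A.5) fails. Then $\delta_j\le\varepsilon^{1/4}$ and $1-|z_j|\le\varepsilon^{-3/4}\sigma$ for $j\le M$. Put $N_1=2\varepsilon/\sigma\ge2/t$. Since $\mathbb P(\xi>N_1)\le\mu/N_1\le\sigma/2$, we have
$$\mathbb E[\min(1,t^2\xi^2);\ \xi\le N_1]\ge\sigma/2.$$
For $N\le N_1$ and $j\le M$ we also have $1-|z_j|^N\le2\varepsilon^{1/4}$. Put $\Delta_j=|z_j|^N-\operatorname{Re}z_j^N$. We check that
$$\sum_{j<M}\Delta_j\ge cM\varepsilon^{0.1}\min(1,N^2t^2)\qquad(N\le N_1).\tag{A.6}$$

If $Nt\le1$, this follows from (A.2). If $Nt\ge\varepsilon^{-5/6}$, then $N\sigma\le2\varepsilon$, so $N$ is oscillating and (A.4) shows that the sum is at least $M/2$.

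In the remaining case put $l=\lceil\varepsilon^{-0.95}/(Nt)\rceil\le M/2$. Since $R(z_{j+1})/R(z_j)=1+O(\varepsilon)$, Lemma 2.1 gives $|z_{j+l}-z_j|\asymp lt\varepsilon$. Therefore $|z_{j+l}^N-z_j^N|\asymp\varepsilon^{0.05}$ for $j<M-l$. Both moduli are within $2\varepsilon^{1/4}$ of $1$, so one of these two powers, say $\zeta$, satisfies $|\zeta-|\zeta||\ge c\varepsilon^{0.05}$. Since $|\zeta|-\operatorname{Re}\zeta=|\zeta-|\zeta||^2/(2|\zeta|)$, we get $\Delta_j+\Delta_{j+l}\ge c\varepsilon^{0.1}$. Summing over $j$ proves (A.6).

Now Lemma 2.3(a) and (A.6) give $\delta_M\ge c\varepsilon^{-0.86}\sigma/t$. For small $t$ this contradicts the failure of (A.5). ∎

*Proof of Corollary 2.5.* For $t_0\le t_*$, apply Proposition 2.4 to $g=f'$, for which $F=-R'$. For $t_0>t_*$ it suffices to bound $f_n'(z)R(z)/R(z_n)$. Apply the first case at $z_J$, and use $|f_j'(z)|\le1$ and $|R(z_j)|\ge c$ for $j\le J$. ∎

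## References

[1] F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. *Electron. J. Probab.* 24 (2019).

[2] M. Chazal, R. Loeffen and P. Patie. Smoothness of continuous state branching with immigration semigroups. arXiv:1806.00507.

[3] A. Garsia and J. Lamperti. A discrete renewal theorem with infinite mean. *Comment. Math. Helv.* 37 (1962/63).

[4] K. Kawazu and S. Watanabe. Branching processes with immigration and related limit theorems. *Theory Probab. Appl.* 16 (1971).

[5] M. Keller-Ressel and A. Mijatović. On the limit distributions of continuous-state branching processes with immigration. arXiv:1103.5605.

[6] H. Kesten, P. Ney and F. Spitzer. The Galton–Watson process with mean one and finite variance. *Theory Probab. Appl.* 11 (1966).

[7] B. Mellein. Local limit theorems for the critical Galton–Watson process with immigration. *Rev. Colombiana Mat.* 16 (1982).

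[8] S. V. Nagaev and V. I. Vakhtel. On the local limit theorem for a critical Galton–Watson process. *Theory Probab. Appl.* 50 (2006).

[9] A. G. Pakes. Some new limit theorems for the critical branching process allowing immigration. *Stochastic Process. Appl.* 3 (1975).

[10] E. Seneta. An explicit-limit theorem for the critical Galton–Watson process with immigration. *J. Roy. Statist. Soc. B* 32 (1970).

[11] S. Sharipov, A. Tarasov and V. Wachtel. Local limit theorem for branching processes with immigration. arXiv:2611.19363.

[12] S. Sharipov and V. Wachtel. Lower deviations for branching processes with immigration. arXiv:2406.18724.

[13] R. S. Slack. A branching process with mean one and possibly infinite variance. *Z. Wahrsch. Verw. Gebiete* 9 (1968).

[14] E. C. Titchmarsh. *The Theory of the Riemann Zeta-Function*, 2nd ed. Oxford University Press, 1986.

[15] V. Vatutin, E. Dyakonova and Y. Khusanbaev. Small deviations for critical Galton–Watson processes with infinite variance. arXiv:2505.10137.
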